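\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title[Truncation, gluing and symmetrization]{Sobolev--Poincar\'e Inequalities: Truncation, Gluing and the Sharpness of Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 26D10}

\begin{abstract}
Mart\'in and Milman showed that the $L^1$ Sobolev--Poincar\'e inequality self-improves to symmetrization inequalities, which are sharp when the exponent is $n/(n-1)$. We prove a self-improvement theorem in which an arbitrary domain replaces the isoperimetric model, and for every exponent $p>1$ we determine the domains on which their inequalities are sharp. We also answer their question about convexity and isoperimetric Hardy type.
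\end{abstract}
\maketitle

\section{Introduction}

Mart\'in and Milman \cite{MM} proposed to express the self-improvement of Sobolev--Poincar\'e inequalities by a symmetrization inequality from which all the others follow. In this paper we decide on which domains their inequality has this property, and we provide a substitute on the remaining ones.

Let $\Omega\subset\mathbb R^n$ be a domain of measure one, let $1<p\le n/(n-1)$, and put $N=p/(p-1)$. Write $u_\Omega$ for the mean of $u$, $u^*$ for its decreasing rearrangement, $u^{**}(t)=\frac1t\int_0^tu^*$, and $Ou=u^{**}-u^*$. Let $\W$ be the set of nonnegative $w\in W^{1,1}(\Omega)$ that vanish on a set of measure at least $1/2$. By \cite[Theorem 1]{MM} and its proof, the inequality
\begin{equation}\label{SP}
\|u-u_\Omega\|_{p}\lesssim\|\nabla u\|_{1},\qquad u\in W^{1,1}(\Omega),
\end{equation}
holds if and only if, for every rearrangement invariant (r.i.) space $X$,
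\begin{equation}\label{osc}
\|t^{-1/N}Ow(t)\|_X\lesssim\|\nabla w\|_X,\qquad w\in\W .
\end{equation}
Denote by $P_\Omega(X,Y)\in(0,\infty]$ the best constant in
\[
\|u-u_\Omega\|_Y\le P_\Omega(X,Y)\,\|\nabla u\|_X ,
\]
and consider the Hardy operator
\[
Q_If(t)=\chi_{(0,1/2)}(t)\int_t^{1/2}f(s)\frac{ds}{I(s)} ,
\]
for the moment with $I(s)=cs^{1/p}$. Under \eqref{SP}, the boundedness of $Q_I:X\to Y$ implies $P_\Omega(X,Y)<\infty$. When $p=n/(n-1)$, \cite[Theorem 2]{MM} gives the converse as well:
\begin{equation}\label{H}
P_\Omega(X,Y)<\infty\iff Q_I:X\to Y\text{ is bounded}.
\end{equation}
For smaller $p$ the converse may fail \cite[Proposition 1]{MM}.

The sufficiency of the Hardy inequality was later extended to general isoperimetric estimators $I$ on metric spaces \cite{MM2}, and to higher derivatives by Cianchi, Pick and Slav\'ikov\'a \cite{CPS}. Following \cite{MM3,MM2}, we say that $\Omega$ is of \emph{Hardy type} (for $I$) if \eqref{H} holds for all r.i. spaces $X,Y$. These papers establish this property for particular geometries: John domains, model domains and manifolds, and Gaussian-like product measures. To our knowledge no characterization has been given. In the introduction of \cite{MM2}, the relation between Hardy type and the convexity conditions of E.~Milman \cite{EM} is stated as an open problem.

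We work in a setting that covers both questions. A \emph{space} $\Omega$ is a connected Riemannian manifold, not necessarily complete, with a probability measure $\mu$ of positive continuous density, such that $P_\Omega(L^1,L^1)<\infty$. The last condition is \eqref{SP} with $p=1$. Open balls $B(x,\rho)$ refer to the geodesic distance $d$, which in a Euclidean domain is the inner distance. We write $f\prec g$ if $f^{**}\le g^{**}$. If $h>0$ is nonincreasing on $(0,1]$ and $th(t)$ is nondecreasing, the \emph{Marcinkiewicz space} $M_h$ is normed by $\sup_tu^{**}(t)/h(t)$. For $f\in L^1(0,1)$ let
\[
S_\Omega f(t)=\sup\{(u-u_\Omega)^{**}(t):\ u\in W^{1,1}(\Omega),\ |\nabla u|\prec f\},\qquad 0<t\le1 .
\]
Our first result says that weak type inequalities always self-improve to a symmetrization principle.

\begin{theorem}\label{T1}
For any two spaces $\Omega$ and $\Sigma$ the following are equivalent.

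(i) $P_\Omega(X,Y)\lesssim P_\Sigma(X,Y)$, uniformly over all Marcinkiewicz spaces $X,Y$.

(ii) $(u-u_\Omega)^{**}(t)\lesssim S_\Sigma(|\nabla u|^*)(t)$ for all $u\in W^{1,1}(\Omega)$ and $0<t\le1$.

(iii) There is $C$ such that to each $u\in W^{1,1}(\Omega)$ corresponds $v\in W^{1,1}(\Sigma)$ with
\[
u-u_\Omega\prec v-v_\Sigma,\qquad |\nabla v|\prec C|\nabla u| .
\]

(iv) $P_\Omega(X,Y)\lesssim P_\Sigma(X,Y)$, uniformly over all r.i. spaces $X,Y$.

\noindent If functions with bounded gradient are dense in $W^{1,1}(\Omega)$, one may add:

(v) $P_\Sigma(X,Y)<\infty$ implies $P_\Omega(X,Y)<\infty$, for all Marcinkiewicz spaces $X,Y$.
\end{theorem}

Thus $S_\Omega$ determines all the r.i. Sobolev--Poincar\'e inequalities of $\Omega$. The situation of \cite{MM} is the one in which $\Sigma$ is the one-dimensional model of profile $t^{1/p}$ (see Lemma \ref{layers}); then (i)--(iv) are equivalent to \eqref{SP}. Letting the model play the role of $\Omega$ instead, we characterize Hardy type. Estimators are defined in Section \ref{s2}.

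\begin{corollary}\label{C1}
Let $I$ be an isoperimetric estimator for a space $\Omega$. The following are equivalent.

(i) $\Omega$ is of Hardy type.

(ii) \eqref{H} holds for all Marcinkiewicz spaces $X,Y$.

(iii) $(Q_If)^{**}\lesssim S_\Omega f$ for all $0\le f\in L^1(0,1)$.

(iv) $P_\Omega(X,Y)\simeq\|Q_I\|_{X\to Y}$, uniformly over all r.i. spaces $X,Y$.
\end{corollary}

Under \eqref{SP} much more can be said. A \emph{lattice norm} will mean a functional $\|h\|_E=\sup_{\omega\in\mathcal E}\int_0^1|h|\omega$, where $\mathcal E$ is any family of nonnegative measurable functions. Every Banach function norm, r.i. or not, has this form. We call \eqref{osc} \emph{exhaustive} if it implies every other oscillation inequality on $\Omega$, in the following sense. Whenever an r.i. space $X$ and a lattice norm satisfy $\|Ow\|_E\lesssim\|\nabla w\|_X$ on $\W$, we have
\[
\|Oy\|_E\lesssim\|t^{-1/N}Oy(t)\|_X\quad\text{for all $y\in L^1(0,1)$ supported in $(0,1/2)$.}
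\]
Say that $t\in(0,1/2]$ is \emph{$c$-thin at $x$} if $\mu(B(x,ct^{1/N}))\le t$. We shall use a ball condition, its averaged version, and an optimality condition.

\begin{itemize}
\item[(B)] There is $c>0$ such that each $t\in(0,1/2]$ is $c$-thin at some point.
\item[(AB)] There is $c>0$ such that, for each finitely supported probability measure $\lambda$ on $(0,1/2]$, some $x\in\Omega$ satisfies $\lambda\{t:\ t\text{ is $c$-thin at }x\}\ge c$.
\item[(O$_r$)] Every r.i. space $X$ with $P_\Omega(X,L^{r,1})<\infty$ is contained in $L^{q,1}$.
\end{itemize}
In (O$_r$) we take $p<r\le\infty$ and $1/q=1/N+1/r$, and $L^{\infty,1}$ stands for $L^\infty$. Finally let $Qf(t)=\int_t^1f(s)\,ds/s$. This operator is bounded on $Y$ exactly when the lower Boyd index of $Y$ is positive.

\begin{theorem}\label{T2}
Let $\Omega$ be a space satisfying \eqref{SP} for some $1<p<\infty$. Let $N=p/(p-1)$ and $I(t)=ct^{1/p}$.

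(a) The inequality \eqref{osc} is exhaustive if and only if \emph{(AB)} holds.

(b) $\Omega$ is of Hardy type if and only if \emph{(O$_\infty$)} holds.

(c) Fix any $r\in(p,\infty)$. Each of \emph{(B)} and \emph{(O$_r$)} is necessary and sufficient for \eqref{H} to hold for all $X$ and all $Y$ with positive lower Boyd index.

\noindent Moreover, \emph{(AB)} $\Rightarrow$ \emph{(O$_\infty$)} $\Rightarrow$ \emph{(B)}.
\end{theorem}

In \cite{MM} one inequality implies all the others. By (b), the optimality of one inequality implies the optimality of the whole reduction. If $\Omega\subset\mathbb R^n$ and $p=n/(n-1)$, then (AB) holds trivially and we recover \eqref{H}. We show in Proposition \ref{ex} that (B) does not imply Hardy type. We also show there that on some domains no sublinear operator at all can replace $Q_I$ in \eqref{H}, so a nonlinear object such as $S_\Omega$ is unavoidable. We do not decide whether (O$_\infty$) implies (AB).

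Our last result concerns the problem from \cite{MM2}. Convexity gives \eqref{H} for targets away from $L^\infty$, with dimension-free constants, but it does not give Hardy type.

\begin{theorem}\label{T3}
Let $\Omega$ be complete and oriented, with $d\mu=e^{-V}d\mathrm{vol}$, $V$ smooth and $\mathrm{Ric}+\mathrm{Hess}\,V\ge0$. Let $I$ be its isoperimetric profile.

(a) There is an absolute constant $C$ such that, for all r.i. spaces $X,Y$,
\[
C^{-1}P_\Omega(X,Y)\le\|Q_I\|_{X\to Y}\le C\,\|Q\|_{Y\to Y}\,P_\Omega(X,Y).
\]

(b) There is such a space with $\Omega=\mathbb R^2$ and $\mathrm{Hess}\,V\ge 2\,\mathrm{Id}$ on which \eqref{H} fails for $X=L^\infty$ and some Marcinkiewicz space $Y$.
\end{theorem}

Some related results should be mentioned. For a given rearrangement, Van Schaftingen \cite{VS} proved that the P\'olya--Szeg\H o inequality is equivalent to an inequality between capacities; in Theorem \ref{T1} no rearrangement is given in advance. Mart\'in \cite{Mar} showed that \emph{lower} bounds for the measure of balls characterize the validity of oscillation inequalities for Haj\l asz gradients; in Theorem \ref{T2}, \emph{upper} bounds characterize sharpness. Under convexity, E.~Milman \cite{EM,EM2} recovered isoperimetric inequalities from Orlicz--Sobolev ones, and the semigroup step in Theorem \ref{T3}(a) is the argument of Ledoux \cite{Le} used there.

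Our method combines Maz'ya's truncations \cite{Ma} with a reverse operation, which glues unrelated test functions by taking their maximum. Such maxima appear in the work of Maz'ya and Netrusov \cite{MN}. The truncation levels come from the discretization of concave functions used in interpolation theory \cite{BK}.

Section \ref{s2} develops these tools. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s3}, and Theorem \ref{T3} in Section \ref{s4}. Two technical lemmas are proved in the appendix.

\section{Rearrangement Inequalities by Truncation and Gluing}\label{s2}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and variables involved, and $A\simeq B$ if also $B\lesssim A$. R.i. spaces are taken on $(0,1)$ in the sense of \cite{BS}, and $\|u\|_X=\|u^*\|_X$. We use freely the following facts. The relation $f\prec g$ implies $\|f\|_X\le\|g\|_X$, and it is equivalent to
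\[
\int(|f|-\lambda)_+\le\int(|g|-\lambda)_+\quad\text{for all }\lambda\ge0 .
\]
The constant function $\|g\|_1$ satisfies $\|g\|_1\prec g$. The dilation $f\mapsto f(\cdot/a)$, $a\ge1$, has norm at most $a$ on every r.i. space.

If $w\in\W$, then $\|w-w_\Omega\|_1=2\int(w_\Omega-w)_+\ge w_\Omega$. If $m$ is a median of $u$, then $w_\pm=(u-m)_\pm\in\W$ and $|u_\Omega-m|\le\|u-m\|_1$. Hence
\begin{equation}\label{med}
w\prec2(w-w_\Omega),\qquad (u-u_\Omega)^{**}\le2(w_+^{**}+w_-^{**}).
\end{equation}
The truncation of $w\ge 0$ between the levels $0\le a<b\le\infty$ is $\min\{(w-a)_+,b-a\}$. Its gradient is $\chi_{\{a<w<b\}}\nabla w$.

\begin{lemma}\label{trunc}
Let $0\ne w\in\W$. There are finitely or countably many $t_j\in(0,1]$ and truncations $w_j$ of $w$ with the following properties. At almost every point at most two of the $\nabla w_j$ are nonzero. If $z^{**}(t_j)\ge w_j^{**}(t_j)$ for all $j$, then $w\prec16z$.
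\end{lemma}

\begin{proof}
Put $K(t)=tw^{**}(t)$ and $t_0=1$. Given $t_j$, let $a_j=w^{**}(t_j)$, and let $t_{j+1}$ be the largest $t>0$ such that
\begin{equation}\label{disc}
K(t)\le K(t_j)/4\quad\text{and}\quad w^{**}(t)\ge4a_j .
\end{equation}
If there is no such $t$, then $w^{**}<4a_j$ everywhere, because $K(0+)=0$. In that case we put $t_{j+1}=0$, $a_{j+1}=\infty$, and $j$ is the last index. Otherwise $t_{j+1}\le t_j/16$, and one of the inequalities \eqref{disc} is an equality at $t_{j+1}$. So in all cases, on $(t_{j+1},t_j]$ either $K(t)\le4K(t_{j+1})$ or $K(t)\le4K(t_j)t/t_j$. Therefore
\begin{equation}\label{env}
K(t)\le4\sup_jK(t_j)\min(1,t/t_j),\qquad0<t\le1 .
\end{equation}

Let $w_j$ be the truncation between $a_j/2$ and $a_{j+1}$. Since $a_{j+2}/2>a_{j+1}$, the gradients overlap at most twice. Since $a_{j+1}\ge w^*(t_{j+1})$, we have $\int(w-a_{j+1})_+\le K(t_{j+1})\le K(t_j)/4$. The inequality $w\le a_j/2+w_j+(w-a_{j+1})_+$ now gives
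\[
K(t_j)\le \tfrac12K(t_j)+t_jw_j^{**}(t_j)+\tfrac14K(t_j).
\]
Thus $K(t_j)\le4t_jz^{**}(t_j)$. We conclude by \eqref{env} and the concavity of $tz^{**}(t)$.
\end{proof}

The next lemma is a standard compactness statement; its proof is in the appendix.

\begin{lemma}\label{cpt}
Let $f_j\to f$ in $L^1(0,1)$. Let $v_j\in W^{1,1}(\Omega)$ be bounded in $L^1$, with $|\nabla v_j|\prec f_j$. Then a subsequence converges in $L^1$ to some $v\in W^{1,1}(\Omega)$ with $|\nabla v|\prec f$, and along it $v_j^*(t)\to v^*(t)$ for every $t\in(0,1)$. In particular,
\begin{equation}\label{usc}
\limsup_jS_\Omega f_j(t)\le S_\Omega f(t),\qquad0<t\le1 .
\end{equation}
\end{lemma}

\begin{lemma}\label{glue}
Let $\Sigma$ be a space and $0\le g\in L^1(0,1)$. Let $v_j\in W^{1,1}(\Sigma)$ have mean zero and satisfy
\[
\sum_j\int_\Sigma(|\nabla v_j|-\lambda)_+\le\int_0^1(g-\lambda)_+\quad\text{for all }\lambda\ge0 .
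\]
Then there is $v\in W^{1,1}(\Sigma)$ of mean zero with $v_j\prec v$ for all $j$ and $|\nabla v|\prec Cg$. Here $C$ depends only on $\Sigma$.
\end{lemma}

\begin{proof}
The functions $V_k=\max_{j\le k}|v_j|$ satisfy $|\nabla V_k|\le\max_{j\le k}|\nabla v_j|$, so $|\nabla V_k|\prec g$. Also $\|V_k\|_1\le\sum\|v_j\|_1\lesssim\sum\|\nabla v_j\|_1\le\|g\|_1$. By Lemma \ref{cpt}, $V=\sup_j|v_j|$ belongs to $W^{1,1}(\Sigma)$ and obeys the same two bounds.

It remains to remove the mean. Fix a bounded nonconstant $1$-Lipschitz function $\varphi\ge0$ on $\Sigma$. By the triangle inequality, one of $V$ and $V+\|g\|_1\varphi$, call it $U$, satisfies $\|U-U_\Sigma\|_1\ge\frac12\|g\|_1\|\varphi-\varphi_\Sigma\|_1$. Hence $U_\Sigma\lesssim\|g\|_1\lesssim\|U-U_\Sigma\|_1$, and
\[
v_j^{**}\le U^{**}\le(U-U_\Sigma)^{**}+U_\Sigma\lesssim(U-U_\Sigma)^{**}.
\]
Since $|\nabla U|\prec2g$, we may take for $v$ a fixed multiple of $U-U_\Sigma$.
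\end{proof}

An \emph{isoperimetric estimator} for $\Omega$ is a positive, continuous, nondecreasing function $I$ on $(0,1/2]$, with $I(t)/t$ nonincreasing, such that
\begin{equation}\label{iso}
I(\mu\{w\ge1\})\le\|\nabla w\|_1,\qquad w\in\W ,
\end{equation}
where $I(0)=0$. This is the functional form of the isoperimetric inequality. By \eqref{med}, the inequality \eqref{SP} makes $ct^{1/p}$ an estimator for small $c$.

The \emph{model} $\Sigma_I$ is $(0,1)$ with Lebesgue measure and length element $ds/I(s)$, where $I(1-s)=I(s)$. On it $|\nabla u|=I|u'|$. From now on we put $J_k=(2^{-k},2^{1-k})$ and, for $w\in\W$ and $k\ge2$,
\[
\delta_k(w)=w^*(2^{-k})-w^*(2^{1-k}).
\]
Note that $w^*(1/2)=0$. The following facts are essentially known (cf. \cite{MM2,CPS}).

\begin{lemma}\label{layers}
Let $I$ be an estimator for $\Omega$. Then
\begin{equation}\label{dk}
\delta_k(w)\le\frac{2^{-k}}{I(2^{-k})}|\nabla w|^{**}(2^{-k}),\qquad w\in\W .
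\end{equation}
The model $\Sigma_I$ is a space, and functions with bounded gradient are dense in $W^{1,1}(\Sigma_I)$. Finally, with absolute constants,
\begin{equation}\label{model}
P_\Omega(X,Y)\lesssim\|Q_I\|_{X\to Y}\simeq P_{\Sigma_I}(X,Y).
\end{equation}
\end{lemma}

\begin{proof}
The sets $L_k=\{w^*(2^{1-k})<w<w^*(2^{-k})\}$ are disjoint, and $\mu(L_k)\le2^{-k}$. Applying \eqref{iso} to the corresponding truncations we get $\delta_k(w)I(2^{-k})\le\int_{L_k}|\nabla w|$, which gives \eqref{dk}. Let $f=\sum_k2^k(\int_{L_k}|\nabla w|)\chi_{J_k}$. Then $f\prec|\nabla w|$ by Jensen's inequality, and $\delta_k(w)\le2\int_{J_k}f/I$. So $w^*(t)\le2Q_If(t/2)$, and the first part of \eqref{model} follows from \eqref{med}.

For $u$ on $\Sigma_I$ put $g=I|u'|$ and $\tilde g(s)=g(1-s)$. Then
\begin{equation}\label{1d}
|u(s)-u(1/2)|\le Q_Ig(s)+Q_I\tilde g(1-s).
\end{equation}
Hence $P_{\Sigma_I}(X,Y)\le4\|Q_I\|_{X\to Y}$. As $s/I(s)$ is bounded on $(0,1/2]$, $Q_I$ is bounded on $L^1$, so $\Sigma_I$ is a space. Replacing $u'$ by $u'\chi_{\{g\le j\}}$ and using \eqref{1d} proves the density. Conversely, for $0\le f\in L^1$ the function $w=Q_If$ belongs to the class $\W$ of $\Sigma_I$, and $|\nabla w|\le f$. So $\|Q_I\|_{X\to Y}\le2P_{\Sigma_I}(X,Y)$.
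\end{proof}

Gluing reverses the first inequality in \eqref{model} under a geometric hypothesis. We write $A_\rho=\{x:d(x,A)<\rho\}$.

\begin{lemma}\label{single}
Let $I$ be an estimator for $\Omega$ and let $c>0$. Suppose that for each $t\in(0,1/4]$ there is a measurable set $A$ with $\mu(A)\ge ct$ and $\mu(A_{ct/I(t)})\le t$. Then, with $C$ absolute,
\[
\|Q_I\|_{X\to Y}\le Cc^{-2}\|Q\|_{Y\to Y}P_\Omega(X,Y).
\]
\end{lemma}

\begin{proof}
By the Fatou property it suffices to consider $0\le f\in X$ vanishing near $0$. For $k\ge2$ let $f_k$ be the average of $f$ on $J_k$, let $\ell_k=2^{-k}/I(2^{-k})$, and let $A^k$ be the set given for $t=2^{-k}$. Put
\[
w=\max_{k\ge2}\ f_k\big(\ell_k-d(\cdot,A^k)/c\big)_+ .
\]
The $k$th term vanishes off a set of measure at most $2^{-k}$, and its gradient is at most $f_k/c$. Hence $w\in\W$ and $c|\nabla w|\prec\sum f_k\chi_{J_k}\prec f$. By \eqref{med}, $\|w\|_Y\le2c^{-1}P_\Omega(X,Y)\|f\|_X$.

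The function $h(s)=w^*(cs/2)$ satisfies $\|h\|_Y\le2c^{-1}\|w\|_Y$. On $J_k$ we have $h\ge f_k\ell_k\ge\int_{J_k}f/I$. Therefore $Q_If(t)\le Qh(t/2)/\log2$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s3}

\subsection{Proof of Theorem \ref{T1}}

Let $0\ne f\in L^1(0,1)$. The function $S_\Sigma f$ is positive and nonincreasing, and $tS_\Sigma f(t)$ is bounded and nondecreasing. For $X=M_{f^{**}}$ and $Y=M_{S_\Sigma f}$, the definitions give
\begin{equation}\label{kappa}
P_\Sigma(X,Y)=1,\qquad P_\Omega(X,Y)=\kappa(f):=\sup_t\frac{S_\Omega f(t)}{S_\Sigma f(t)} .
\end{equation}
Statement (ii) says that $\kappa$ is bounded, so $(i)\rightarrow(ii)$. The implications $(iii)\rightarrow(iv)\rightarrow(i)\rightarrow(v)$ are immediate.

$(ii)\rightarrow(iii)$. Apply Lemma \ref{trunc} to the functions $w_\pm$ of \eqref{med}, omitting one if it vanishes. List all the resulting pairs as $(t_j,w_j)$. By \eqref{med} and (ii), there are $v_j\in W^{1,1}(\Sigma)$ of mean zero such that
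\[
|\nabla v_j|\prec|\nabla w_j|,\qquad w_j^{**}(t_j)\le C_0v_j^{**}(t_j),
\]
with $C_0$ independent of $u$ and $j$. For $\lambda\ge0$,
\[
\sum_j\int_\Sigma(|\nabla v_j|-\lambda)_+\le2\int_\Omega(|\nabla u|-\lambda)_+\le\int_\Omega(2|\nabla u|-\lambda)_+ .
\]
Let $v$ be given by Lemma \ref{glue} with $g=2|\nabla u|^*$. Lemma \ref{trunc} yields $w_\pm\prec16C_0v$. Hence $u-u_\Omega\prec64C_0v$, and $64C_0v$ is the required function.

$(v)\rightarrow(ii)$. By \eqref{kappa}, $\kappa(f)<\infty$ for every $f\neq0$. It suffices to show that $\kappa$ is bounded on bounded functions. Indeed, (ii) then holds when $\nabla u$ is bounded, and it extends to all $u$ by density and \eqref{usc} applied to $\Sigma$.

Suppose, then, that $\kappa$ is unbounded on the set of bounded nonincreasing $f\ge0$ with $\|f\|_1=1$. We construct $F_m=F_{m-1}+\varepsilon_mf_m$, with $F_0=0$ and $f_m$ in this set. Assume that $F_{m-1}$ and $\varepsilon_m>0$ are given. Since $1\prec f_m$, we have
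\[
\varepsilon_mf_m\le F_m\prec(\varepsilon_m+\|F_{m-1}\|_\infty)f_m .
\]
Hence $\kappa(F_m)\ge\varepsilon_m(\varepsilon_m+\|F_{m-1}\|_\infty)^{-1}\kappa(f_m)$. We can therefore choose $f_m$ and $t_m$ with $S_\Omega F_m(t_m)>mS_\Sigma F_m(t_m)$. By \eqref{usc} there is $\eta_m>0$ such that $S_\Sigma F(t_m)\le2S_\Sigma F_m(t_m)$ whenever $\|F-F_m\|_1\le\eta_m$.

Take $\varepsilon_m=2^{-m}\min(1,\eta_1,\dots,\eta_{m-1})$. Then $F=\lim F_m$ is integrable, $F\ge F_m$, and $\|F-F_m\|_1\le\eta_m$. So $\kappa(F)\ge m/2$ for all $m$, a contradiction. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Apply Theorem \ref{T1} with $(\Sigma_I,\Omega)$ in place of $(\Omega,\Sigma)$. By \eqref{model}, statements (v) and (iv) of the theorem become (ii) and (iv) of the corollary, and (i) of the corollary lies between these. Statement (ii) of the theorem implies (iii) of the corollary, on taking $u=Q_If$ and using \eqref{med}. The converse follows from \eqref{1d}.
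\end{proof}

\subsection{Proof of Theorem \ref{T2}}

If $w\in\W$ and $|\nabla w|\le1$, we take $w$ to be $1$-Lipschitz for $d$. Summing \eqref{dk} we get, for such $w$,
\begin{equation}\label{lip}
\|w\|_\infty-w^*(t)\lesssim t^{1/N},\qquad0<t\le1/2 .
\end{equation}
For $w=(\rho-d(x,\cdot))_+$ this gives
\begin{equation}\label{ball}
\mu(B(x,\rho))\gtrsim\rho^N\quad\text{whenever }\mu(B(x,\rho))\le1/2 .
\end{equation}
For $p<r\le\infty$ we have $1<q<\infty$, and Fubini's theorem gives $\|Q_If^*\|_{L^{r,1}}\simeq\int_0^{1/2}f^*(s)s^{1/q-1}ds$. So if \eqref{H} holds for $Y=L^{r,1}$ and all $X$, then (O$_r$) holds. For the converse direction we need a quantitative form of (O$_r$), which is proved in the appendix.

\begin{lemma}\label{hump}
Let $p<r\le\infty$ and assume \emph{(O$_r$)}. For every bounded $f$ on $(0,1)$ there is $w\in\W$ with $|\nabla w|\prec f$ and
\[
\Lambda(w):=\sum_{k\ge2}2^{-k/r}\delta_k(w)\gtrsim\|f\|_{L^{q,1}} .
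\]
\end{lemma}

\emph{Proof of (b).} We have just seen that Hardy type implies (O$_\infty$). Assume (O$_\infty$); we verify Corollary \ref{C1}(iii). Fix $0\le f\in L^1$ and $t\in(0,1]$. Let $g=f^{**}(t)$ on $(0,t)$ and $g=f^*$ on $[t,1)$. Then $g\prec f$ and $t^{1/N}f^{**}(t)\lesssim\|g\|_{L^{N,1}}$. By Fubini's theorem and the Hardy--Littlewood inequality,
\[
(Q_If)^{**}(t)\lesssim\int_0^1\frac{f(s)\,ds}{\max(s,t)^{1/p}}\le\int_0^1\frac{g(s)\,ds}{\max(s,t)^{1/p}}\lesssim\|g\|_{L^{N,1}} .
\]
Lemma \ref{hump} provides $w\in\W$ with $|\nabla w|\prec g$ and $\|w\|_\infty=\Lambda(w)\gtrsim\|g\|_{L^{N,1}}$. Since $|\nabla w|\le f^{**}(t)$, \eqref{lip} gives
\[
\|w\|_\infty-w^*(\varepsilon t)\lesssim\varepsilon^{1/N}\|g\|_{L^{N,1}},\qquad 0<\varepsilon\le1/2 .
\]
For a small $\varepsilon$ independent of $f$ and $t$, it follows that
\[
2S_\Omega f(t)\ge w^{**}(t)\ge\varepsilon w^*(\varepsilon t)\gtrsim\|g\|_{L^{N,1}}\gtrsim(Q_If)^{**}(t).
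\]

\emph{Proof of (c).} Assume (B). If $t$ is $c$-thin at $x$, then by \eqref{ball} the set $A=B(x,ct^{1/N}/2)$ satisfies the hypothesis of Lemma \ref{single}, with a smaller constant. Together with \eqref{model}, this proves \eqref{H} whenever $Q$ is bounded on $Y$. The case $Y=L^{r,1}$ of this statement in turn implies (O$_r$).

Now assume (O$_r$). Apply Lemma \ref{hump} to $f=\chi_{(0,2^{-j})}$. We obtain a $1$-Lipschitz $w\in\W$ with $\Lambda(w)\gtrsim2^{-j/q}$. By \eqref{dk},
\[
2^{-k/r}\delta_k(w)\lesssim2^{-k/q}\min(1,2^{k-j}).
\]
Since $1<q<\infty$, there is $L$ independent of $j$ such that the terms with $|k-j|>L$ contribute at most half of $\Lambda(w)$. So $\delta_k(w)\gtrsim2^{-j/N}$ for some $k$ with $|k-j|\le L$. Take $x$ with $w(x)\ge w^*(2^{-k})$. The ball $B(x,\delta_k(w))$ lies in $\{w>w^*(2^{1-k})\}$, so its measure is at most $2^{L+1-j}$. Given $t$, choose the least $j$ with $2^{L+1-j}\le t$. This proves (B).

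\emph{Proof of (a).} Suppose first that (AB) fails. For each $m\ge1$ there is a finitely supported probability measure $\lambda_m$ such that, at every point, the $2^{-m}$-thin values of $t$ have mass less than $2^{-m}$. Put
\[
\omega_m(s)=\int t^{-1-1/N}\chi_{(0,t)}(s)\,d\lambda_m(t),\qquad\omega=\sum_m\omega_m .
\]
Let $w\in\W$ be $1$-Lipschitz; it is bounded by \eqref{lip}. Fix $m$, and choose $x$ with $w(x)\ge\|w\|_\infty-2^{-m}t^{1/N}$ for all $t$ in the support of $\lambda_m$. If such a $t$ is not $2^{-m}$-thin at $x$, then $B(x,2^{-m}t^{1/N})$ contains a point where $w\le w^*(t)$. In that case
\[
\|w\|_\infty-w^*(t)\le2^{1-m}t^{1/N}.
\]
For the remaining $t$ we use \eqref{lip}. Since $Ow(s)\le\|w\|_\infty-w^*(t)$ for $s\le t$, we obtain $\int\omega_mOw\lesssim2^{-m}$. Thus $\int\omega\,Ow\lesssim\|\nabla w\|_\infty$ on $\W$.

On the other hand, $y(s)=(2^{-1/N}-s^{1/N})_+$ has $Oy(s)\simeq s^{1/N}$, and $\int\omega_m(s)s^{1/N}ds=N/(N+1)$ for every $m$. So $s^{-1/N}Oy\in L^\infty$ while $\int\omega\,Oy=\infty$. Hence \eqref{osc} is not exhaustive.

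Suppose now that (AB) holds. Let $b_k,\lambda_k\ge0$ be given for $2\le k\le m$. There is $x$ such that the set $T$ of those $k$ for which $2^{-k}$ is $c$-thin at $x$ satisfies $\sum_T\lambda_k\ge c\sum\lambda_k$. With $\rho_k=c2^{-k/N}$, define
\[
w=\sum_{k\in T}b_k\min\{1,(2-2d(x,\cdot)/\rho_k)_+\}\in\W .
\]
The gradient of the $k$th term is at most $2b_k/\rho_k$. It is carried by the annulus $\rho_k/2<d(x,\cdot)<\rho_k$, whose measure is at most $|J_k|$. These annuli are disjoint within each residue class of $k$ modulo $\lceil N\rceil$. Hence
\begin{equation}\label{up}
\|\nabla w\|_X\lesssim\Big\|\sum_k2^{k/N}b_k\chi_{J_k}\Big\|_X\le\Big\|\sum_k2^{k/N}b_k\chi_{J_{k-1}}\Big\|_X .
\end{equation}
Let $k\in T$. There is $\alpha\ge0$ such that $w\le\alpha$ off $B(x,\rho_k)$ and $w\ge\alpha+b_k$ on $B(x,\rho_k/2)$. For $t\ge2^{-k}$ we have $w^*(t)\le\alpha$, so by \eqref{ball}
\begin{equation}\label{low}
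tOw(t)=\int(w-w^*(t))_+\gtrsim2^{-k}b_k .
\end{equation}

Assume that $\|Ow\|_E\lesssim\|\nabla w\|_X$ on $\W$. Let $y\in L^1$ be supported in $(0,1/2)$ and let $\omega\in\mathcal E$. Put $J_2'=(1/4,1)$, $J_k'=J_k$ for $k>2$, and
\[
b_k=Oy(2^{1-k}),\qquad\lambda_k=b_k\int_{J_k'}\min(\omega,m).
\]
The function $tOy(t)$ is nondecreasing, and it is constant for $t\ge1/2$. So $Oy\le2b_k$ on $J_k'$ and $Oy\ge b_k/2$ on $J_{k-1}$. By \eqref{low} and \eqref{up},
\[
\int_{2^{-m}}^1\min(\omega,m)\,Oy\le\frac2c\sum_{k\in T}\lambda_k\lesssim\|Ow\|_E\lesssim\|\nabla w\|_X\lesssim\|t^{-1/N}Oy\|_X .
\]
Letting $m\to\infty$ and taking the supremum over $\omega$, we see that \eqref{osc} is exhaustive.

\emph{The last assertion.} Assume (AB) and $P_\Omega(X,L^\infty)<\infty$, and let $f\in X$. Use the same construction with $b_k=\lambda_k=2^{-k/N}f^*(2^{1-k})$. By the first inequality in \eqref{up},
\[
c\sum_{k\le m}b_k\le\|w\|_\infty\lesssim\|\nabla w\|_X\lesssim\|f\|_X .
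\]
So $f\in L^{N,1}$, and (O$_\infty$) holds. Finally, (O$_\infty$) implies (B) by (b) and (c). \qed

\subsection{Two examples}

Both examples are variants of the classical rooms and passages. The normalization of the area plays no role, and we omit it.

\begin{proposition}\label{ex}
(i) There is a bounded planar domain that satisfies \eqref{SP} and \emph{(B)} with $p=3/2$, but is not of Hardy type.

(ii) There is a bounded planar domain $\Omega$ with $P_\Omega(L^1,L^1)<\infty$ for which no sublinear operator can replace $Q_I$ in \eqref{H}, even if $X$ and $Y$ are restricted to Lebesgue spaces.
\end{proposition}

\begin{proof}
Let $D=(0,1)\times(-1,0)$. For $\rho=4^{-k}$, $k\ge1$, let $T_\rho=(\rho-\rho^2,\rho)\times[0,\rho)$, and let $\sigma_\rho$ be its base. An affine map of $T_\rho$ onto the unit square shows that, uniformly in $\rho$,
\begin{equation}\label{tooth}
\|u-u_{\sigma_\rho}\|_{L^r(T_\rho)}\lesssim\|\nabla u\|_{L^q(T_\rho)}\qquad\text{if }1\le q\le3,\quad \frac1q-\frac1r=\frac13 .
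\end{equation}
By the trace inequality on $D$,
\begin{equation}\label{trace}
\sum_\rho\rho^2|u_{\sigma_\rho}-u_D|\le\int_{\partial D}|u-u_D|\lesssim\|\nabla u\|_{L^1(D)} .
\end{equation}

(i) Let $\Omega_1=D\cup\bigcup T_\rho$. Since $|T_\rho|^{2/3}=\rho^2$, \eqref{tooth} and \eqref{trace} give \eqref{SP} with $p=3/2$, so $N=3$. The ball of radius $\rho/2$ about the centre of $T_\rho$ has area at most $\rho^3$, so (B) holds. Morrey's inequality on $D$ and \eqref{tooth} with $q=3$ give $P_{\Omega_1}(L^3,L^\infty)<\infty$. As $L^3\not\subset L^{3,1}$, (O$_\infty$) fails.

(ii) Form $\Omega$ by adding to $\Omega_1$ the rooms $R_\rho=(\rho,2\rho)\times(0,\rho)$, each with two doors. The first door is $\tau_\rho=\{\rho\}\times(\rho-\rho^2,\rho)$ and leads to $T_\rho$. The second is an open segment $\gamma_\rho$ of length $e^{-1/\rho}$, centred in the base of $R_\rho$, and leads to $D$. The trace inequalities on $R_\rho$ and on the top square of $T_\rho$, together with integration along vertical lines in $T_\rho$, give
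\[
\rho^2|u_{R_\rho}-u_{\tau_\rho}|+\rho^2|u_{\tau_\rho}-u_{\sigma_\rho}|\lesssim\|\nabla u\|_{L^1(R_\rho\cup T_\rho)} .
\]
With \eqref{trace}, part (i) and the Poincar\'e inequality on each room, this yields $P_\Omega(L^1,L^1)<\infty$.

Morrey's inequality on $D$ and on $R_\rho$, which share the door $\gamma_\rho$, gives $|u-u_D|\lesssim\|\nabla u\|_{12/5}$ on $D$ and on all the rooms. Hence $P_\Omega(L^{12/5},L^{12})<\infty$ by \eqref{tooth}.

If the operator existed, the Marcinkiewicz interpolation theorem would now give $P_\Omega(L^q,L^r)<\infty$ for $q=24/17$ and $r=24/13$. Let $u=\min(1,2x_2/\rho)$ on $T_\rho\cup\tau_\rho$, let $u=\min(1,e^{1/\rho}\operatorname{dist}(\cdot,\gamma_\rho))$ on $R_\rho$, and let $u=0$ elsewhere. Since $q<2$, as $\rho\to0$ we have
\[
\|u-u_\Omega\|_r\simeq\rho^{2/r}=\rho^{26/24},\qquad\|\nabla u\|_q\simeq\rho^{3/q-1}=\rho^{27/24}.
\]
This is a contradiction.
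\end{proof}

\section{Convexity and Hardy Type}\label{s4}

Let $\Omega$ be as in Theorem \ref{T3}. Put $\mu^+(A)=\liminf_{\rho\to0}(\mu(A_\rho)-\mu(A))/\rho$, so that $I(t)=\inf\{\mu^+(A):\mu(A)=t\}$. We quote two facts.

First, $I$ is positive and concave on $(0,1)$, and symmetric about $1/2$ (see \cite{EM} and the references there). By the coarea inequality and the density of Lipschitz functions, $I$ is then an estimator.

Second, let $v$ be the image of $\chi_A$ at time $s$ under the semigroup generated by $\Delta-\nabla V\cdot\nabla$. The inequalities of Bakry and Ledoux \cite{BL,Le} (see also \cite{EM}) give
\begin{equation}\label{semi}
|\nabla v|\le(2s)^{-1/2},\qquad\|\chi_A-v\|_1\le(2s)^{1/2}\mu^+(A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $t\le1/4$ and $\ell=t/I(t)$. Choose $A$ with $\mu(A)=t/2$ and $\mu^+(A)\le2I(t)$. Take $(2s)^{1/2}=\ell/24$ in \eqref{semi}. Then $v$ is $(24/\ell)$-Lipschitz and $\mu\{|\chi_A-v|\ge1/3\}\le t/4$. So $\{v\ge2/3\}$ has measure at least $t/4$. Its $(\ell/72)$-neighbourhood lies in $\{v>1/3\}$, which has measure at most $3t/4$. Now apply Lemma \ref{single} with $c=1/72$, and \eqref{model}.
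\end{proof}

For (b) we make the level sets of $V$ expand in one direction at a time. Nested convex sets with this behaviour were used by Bolte, Daniilidis, Ley and Mazet \cite{BDLM} to disprove the Kurdyka--\L ojasiewicz inequality for convex functions.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
For each integer $m\ge16$ take $\lfloor\sqrt m\rfloor$ equally spaced unit vectors $\theta\in\mathbb R^2$. Enumerate all the pairs $(\theta,m)$ as $(\theta_j,m_j)$, $j\ge1$, with $m_j$ nondecreasing. Then $j/m_j\to\infty$. Put
\[
D_j=B\big((m_j+\tfrac34)\theta_j,\tfrac14\big),\qquad H_j=\{x\cdot\theta_j>m_j+\tfrac14\}.
\]
On $D_j$ we have $x\cdot\theta_j>m_j+1/2$. We claim that
\begin{equation}\label{free}
x\cdot\theta_i\le m_i\qquad\text{for }x\in D_j,\ i>j .
\end{equation}
This is clear if $m_i>m_j$. If $m_i=m_j=m$, then $\theta_i\cdot\theta_j\le\cos(2\pi/\lfloor\sqrt m\rfloor)\le1-8/m$, so $x\cdot\theta_i\le(m+\frac34)(1-\frac8m)+\frac14<m$.

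Fix a smooth convex $\psi$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Let
\[
V_0(x)=|x|^2+\sum_j\lambda_j\psi(x\cdot\theta_j-m_j),\qquad\lambda_j>0 .
\]
The sum is locally finite, so $V_0$ is smooth and $\mathrm{Hess}\,V_0\ge2\,\mathrm{Id}$. By \eqref{free}, $\int_{D_j}e^{-V_0}$ depends only on $\lambda_1,\dots,\lambda_j$. Take $\lambda_1=1$, and choose $\lambda_{j+1}$ successively so large that
\[
\int_{\mathbb R^2}(1+|x|)e^{-|x|^2-\lambda_{j+1}\psi(1/4)}dx\le\frac12\int_{D_j}e^{-V_0}dx .
\]
Let $\mu$ be the probability measure proportional to $e^{-V_0}dx$, and put $t_j=\mu(D_j)$. Then
\begin{equation}\label{tail}
t_{j+1}\le\int_{H_{j+1}}(1+|x|)\,d\mu\le t_j/2 .
\end{equation}

Fix $j\ge2$. The function $G(a)=\mu\{x\cdot\theta_j>a\}$ satisfies $-G'\ge I(G)$ almost everywhere. It maps $[m_j+\frac14,m_j+\frac12]$ into $[t_j,t_{j-1}]$. Hence $\int_{t_j}^{t_{j-1}}ds/I(s)\ge1/4$. Since $t_2\le1/2$, summation gives
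\begin{equation}\label{big}
Q_I1(t_j)\ge(j-2)/4 .
\end{equation}

Let $\varrho(x)=|x|$. Every $x$ with $|x|>2m_j+4$ lies in some $H_i$ with $m_i=m_j+1$, and such $i$ exceed $j$. By \eqref{tail}, the integral of $\varrho$ over these $x$ is at most $t_j$. Therefore $\varrho^{**}(t_j)\le2m_j+5$.

Take $Y=M_{\varrho^{**}}$. A $1$-Lipschitz function satisfies $|u-u(0)|\le\varrho$, so $P_\Omega(L^\infty,Y)\le2$. But $Q_I1\notin Y$, by \eqref{big} and $j/m_j\to\infty$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cpt}]
Let $A=\sup\|v_j\|_1$. For $\lambda>2A$ we have $(|v_j|-\lambda)_+\in\W$. By \eqref{med} and the $L^1$ Poincar\'e inequality,
\[
\int(|v_j|-\lambda)_+\lesssim\int_{\{|v_j|>\lambda\}}|\nabla v_j|\le\int_0^{A/\lambda}f_j^* .
\]
The right side tends to zero as $\lambda\to\infty$, uniformly in $j$. So the $v_j$ are uniformly integrable, and so are the $\nabla v_j$. We apply Rellich's theorem in charts, and then the theorems of Vitali and Dunford--Pettis. Along a subsequence, $v_j\to v$ in $L^1$ and $\nabla v_j\to\nabla v$ weakly in $L^1$. For every measurable $E$,
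\[
\int_E|\nabla v|\le\liminf\int_E|\nabla v_j|\le\int_0^{\mu(E)}f^*,
\]
that is, $|\nabla v|\prec f$.

A jump of $v^*$ in $(0,1)$ would produce a nonconstant truncation of $|v|$ with zero gradient, which is impossible on a connected manifold. So $v^*$ is continuous, and the $L^1$ convergence of the monotone functions $v_j^*$ implies pointwise convergence. To obtain \eqref{usc}, apply the above to almost extremal functions of mean zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hump}]
On $\W$ we have $\Lambda(w)\simeq\|w\|_{L^{r,1}}$. Put
\[
[f]=\sum_{k\ge2}2^{-k/q}f^{**}(2^{-k})\simeq\|f\|_{L^{q,1}},\qquad\Phi(f)=\sup\{\Lambda(w):w\in\W,\ |\nabla w|\prec f\}.
\]
We must show that $\Phi(f)\gtrsim[f]$ for bounded $f$. Multiples of a fixed Lipschitz function in $\W$ show that $\Phi(f)\gtrsim\|f\|_1$.

If the claim fails, there are bounded nonincreasing $f\ge0$ with $[f]=1$ for which $\Phi(f)$, and hence $\|f\|_1$, is arbitrarily small. Since $f^{**}(2^{-k})\le\min(\|f\|_\infty,2^k\|f\|_1)$, the norm $\|f\|_\infty$ tends to infinity as $\Phi(f)\to0$. We select such functions $f_m$, and integers $1=b_0<a_1<b_1<a_2<\cdots$. Writing $M_m=1+\sum_{i\le m}\|f_i\|_\infty$ and $h_m=\sum_{i>m}f_i$, we require the following.

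\begin{enumerate}
\item $\Phi(f_m)\le2^{-m}$, and $a_m$ is the least $k\ge0$ with $f_m^{**}(2^{-k})\ge M_{m-1}$.
\item $M_m2^{-b_m/q}\le2^{-m}$.
\item $\|h_m\|_1\le2^{-a_m}$, and $\sum_{k\le b_m}2^{-k/r}\delta_k(z)\le3\cdot2^{-m}$ for all $z\in\W$ with $|\nabla z|\prec2f_m+h_m$.
\end{enumerate}

If $\Phi(f_m)$ is small enough, then $a_m$ exists and exceeds $b_{m-1}$. We next choose $b_m$. Condition (3) then holds as soon as $\|h_m\|_1$ is below a threshold depending on $f_m$, $a_m$ and $b_m$. Otherwise Lemma \ref{cpt} would give $z\in\W$ with $|\nabla z|\prec2f_m$ and $\Lambda(z)\ge3\cdot2^{-m}>\Phi(2f_m)$. We meet all these thresholds by making the later $f_i$ small enough in $L^1$.

The function $F=\sum f_m$ is integrable, and $[F]=\sum[f_m]=\infty$ because all the terms are nonincreasing. Let $w\in\W$ with $|\nabla w|\prec F$. We estimate $\Lambda(w)$ block by block.

Consider first $b_{m-1}<k\le a_m$. By the minimality of $a_m$ we have $f_m^{**}(2^{-k})\le2M_{m-1}$, and by (3) we have $h_m^{**}(2^{-k})\le1$. Thus $F^{**}(2^{-k})\le4M_{m-1}$. By \eqref{dk} and (2), these $k$ contribute $\lesssim M_{m-1}2^{-b_{m-1}/q}\le2^{1-m}$.

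For $a_m<k\le b_m$ we have $\delta_k(w)=\delta_k(z)$, where $z$ is the truncation of $w$ between $w^*(2^{-a_m})$ and $w^*(2^{-b_m})$, with $z=0$ if these levels coincide. For $t\le2^{-a_m}$, (1) gives
\[
|\nabla z|^{**}(t)\le M_{m-1}+f_m^{**}(t)+h_m^{**}(t)\le(2f_m+h_m)^{**}(t).
\]
Since $\nabla z$ vanishes off a set of measure at most $2^{-a_m}$, it follows that $|\nabla z|\prec2f_m+h_m$. By (3), these $k$ contribute at most $3\cdot2^{-m}$.

Summing over $m$ we get $\Phi(F)<\infty$, so $P_\Omega(M_{F^{**}},L^{r,1})<\infty$ by \eqref{med}. As $F\in M_{F^{**}}\setminus L^{q,1}$, this contradicts (O$_r$).
\end{proof}

\end{document}
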